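\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{The liquid--gas transition of finite clusters at constant pressure\\
--- What the micro-canonical Maxwell construction measures ---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross and Madjet proposed to read the boiling temperature, the latent heat and the surface tension of a metal from the Maxwell construction for the micro-canonical entropy along an isobar. We derive the behaviour of this construction for a large number $N$ of atoms. We use the ideal mixture of liquid-drop fragments that underlies their calculation, and we control the sum over all partitions.

With the energy as abscissa, as originally proposed, the depth per atom of the convex intruder does {\em not} tend to zero. It is a bulk effect of the expansion work. Divided by an area of order $N^{2/3}$, the total depth gives a surface tension that diverges as $N^{1/3}$.

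With the enthalpy as abscissa the construction is consistent. If a drop of $m$ atoms has the excess free energy $T(am^{2/3}+bm^{1/3}+\tau\ln m+\dots)$, then
\[
N\Delta s_{surf}=\tfrac{4}{27}aN^{2/3}+\tfrac{10}{27}bN^{1/3}
+\left(\tfrac{19}{27}\tau-\tfrac{203}{162}\right)\ln N+C_0+o(1),
\]
with an explicit constant $C_0$. We also obtain the finite-size laws of the transition temperature, the latent heat and the back-bending caloric curve. Two system sizes determine the bulk surface tension up to $O(N^{-2/3}\ln N)$.
\end{abstract}

\section{Introduction}

The micro-canonical entropy of a finite system has a convex intruder at a transition of first order. The double tangent that bridges it defines three numbers. Its slope is an inverse transition temperature $1/T_{tr}$. Its length per atom is a latent heat $q_{lat}$. Its largest height above the entropy is called the surface entropy $N\Delta s_{surf}$.

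Gross and Madjet \cite{GM} computed these numbers for 200 to 3000 atoms of sodium, potassium and iron at 1 atm, with the micro-canonical Metropolis Monte Carlo (MMMC) fragmentation model \cite{Gross97}. They followed the entropy along the isobar as a function of the energy and estimated
\begin{equation}
\sigma=4\pi r_{ws}^2\gamma\approx T_{tr}\,N\Delta s_{surf}/N_{eff}^{2/3}.\label{GMest}
\end{equation}
Here $\gamma$ is the surface tension, $r_{ws}$ is the Wigner--Seitz radius, and $4\pi r_{ws}^2N_{eff}^{2/3}$ is the area of the fragments. The results resembled the bulk values, and later reviews repeat them \cite{Gross02}. The interpretation presupposes $\Delta s_{surf}\sim N^{-1/3}$. The finite-size scaling was left open in \cite{GM}.

Later work clarified the origin of the back-bending. Moretto, Elliott, Phair and Wozniak \cite{Moretto} obtained an isobaric caloric curve, as a function of the enthalpy, from the thermodynamics of one drop in a gas of monomers. Gulminelli et al.\ \cite{Gulminelli} treated that picture at constant volume. Chomaz, Duflot and Gulminelli \cite{Chomaz} showed that caloric curves depend on the path taken in the energy--volume plane. Fragment models of Fisher's type \cite{Fisher} have been solved in the grand-canonical ensemble \cite{Bugaev}, and a negative $c_P$ was found numerically in a canonical version \cite{Das}. To our knowledge, the asymptotics of the three Maxwell parameters have not been derived from the micro-canonical sum, and (\ref{GMest}) has not been tested in the limit of large $N$.

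We do both. Theorem \ref{thE} shows that the construction in energy fails, in the fragment model and in any fluid that satisfies a simple inequality. Theorems \ref{thK} and \ref{thH} treat the construction in enthalpy. They give the caloric curve, the shifts of $T_{tr}$ and $q_{lat}$, and every non-vanishing term of the surface entropy. No single-drop ansatz is made.

\section{The micro-canonical ensemble of fragments at constant pressure}

\subsection{The model}

We set Boltzmann's constant to 1 and write $\beta=1/T$. A prime means $d/d\beta$ at fixed $P$. The letters $c,C$ denote positive constants. A quantity is {\em negligible} if it is $O(N^{-j})$ for every $j$.

A fragment of $m$ atoms has the density of states $\omega_m(u)$ per unit volume. It is the convolution of the translational factor $u_+^{1/2}$ with a positive measure on $[-Cm,\infty)$, which describes binding, rotation and internal excitation. For the monomer this measure is a point mass. The density of states of $N$ atoms in the free volume $V$ is
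\begin{equation}
\Omega(E,V)=\sum_{n\ge1}\frac{V^n}{n!}\sum_{m_1+\dots+m_n=N}
(\omega_{m_1}*\dots*\omega_{m_n})(E).\label{Omega}
\end{equation}
As in \cite{GM} at 1 atm, the avoided volume is taken to be constant, so it only shifts $V$. Section \ref{crit} lists the details of MMMC that (\ref{Omega}) omits. Write
\[
z_m(\beta)=\int\omega_m(u)e^{-\beta u}du=e^{-m\phi(\beta)-\psi_m(\beta)},\qquad
\rho_m(u)=\omega_m(u)e^{-\beta u}/z_m .
\]
The probability density $\rho_m$ has the mean $\bar u_m=m\phi'+\psi_m'$. We assume the following, uniformly on compact subsets of an open interval $J$ of values of $\beta$.
\begin{itemize}
\item[(F1)] $\psi_m=\bar\psi_m+r_m$, where $\bar\psi_m=am^{2/3}+bm^{1/3}+\tau\ln m+\kappa$. The functions $\phi,a,b,\kappa,r_m$ are $C^3$ in $\beta$, $\tau$ is a constant, $a>0$ and $\phi''<0$. As $m\to\infty$, $r_m\to0$ and its first three derivatives stay bounded.
\item[(F2)] As $m\to\infty$, $\rho_m$ differs uniformly by $o(m^{-1/2})$ from the Gaussian of mean $\bar u_m$ and variance $m|\phi''|$. Also $|\partial_u\rho_m|\le C/m$ for large $m$.
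\item[(F3)] $\sum_me^{-\psi_m}\psi_m'>0$ on $J$, i.e.\ evaporation costs energy. There is a boiling point $\beta_b\in J$ with $\sum_me^{-\psi_m(\beta_b)}=\beta_bP$.
\end{itemize}
The surface tension of the model is $\sigma(T)=Ta$.

The MMMC fragments have a liquid-drop ground-state energy with surface coefficient $a_s$, and the internal density of states $\exp[ms_{int}(u/m)]$ up to $u=m\varepsilon_{max}$. Suppose that $s_{int}(\varepsilon)-\beta\varepsilon$ has a unique, smooth, non-degenerate maximum inside $(0,\varepsilon_{max})$. Laplace's method then gives (F1) and (F2), with $\sigma=a_s$. Measured energies may be used for any finite number of small fragments.

Let $\av{\cdot}$ be the average over $(m,u)$ with the weight $e^{-\psi_m}\rho_m(u)/(\beta_bP)$ at $\beta_b$, and put $y=u-m\phi'$. The volume per atom of the saturated vapour, the latent enthalpy, and the enthalpies per atom of the two phases are
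\begin{equation}
v_g=\frac{T_b}{P\av m},\qquad \ell=\frac{\av y+T_b}{\av m},\qquad
h_l=\phi'(\beta_b),\qquad h_g=h_l+\ell .
\end{equation}
Their specific heats at constant pressure are denoted by $c_l=|\phi''|/T_b^2$ and $c_g$.

The entropy at the enthalpy $H=E+PV$ is
\begin{equation}
S(H)=\max_V\ \ln\Omega(H-PV,V).\label{S}
\end{equation}
It is continuous and non-decreasing. Every maximiser satisfies $T\partial_V\ln\Omega=P$ with $1/T=\partial_E\ln\Omega$. This is the pressure condition of \cite{GM}, and (\ref{S}) selects its stable solutions. We call the set of maximisers the {\em isobar}. Throughout, $h=H/N$ lies in a fixed compact window that has $[h_l,h_g]$ in its interior and whose bulk inverse temperatures lie in $J$. In particular $V\le CN$.

\subsection{Vapour and large fragments}

Put $K=\lfloor\ln^2N\rfloor$ and $R=N^{1/2}\ln N$. A fragment is {\em large} if $m>K$. Note that $e^{-cK^{2/3}}$ is negligible. Define $\lambda(\beta)$ by
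\begin{equation}
\sum_{m\le K}W_m=\beta P,\qquad W_m=e^{\lambda m-\psi_m}.\label{lam}
\end{equation}
Differentiation gives
\begin{equation}
\lambda'\sum_{m\le K}mW_m=\sum_{m\le K}W_m(\psi_m'+1/\beta).\label{lamp}
\end{equation}
Call $\beta$ {\em regular} if it lies in a fixed compact subset of $J$ and $\beta\le\beta_b+\Lambda N^{-1/3}$, where $\Lambda$ is any fixed constant. Then (F3) gives $\sum_{m\le K}e^{-\psi_m}\ge\beta P-CN^{-1/3}$, so $-C\le\lambda\le CN^{-1/3}$. Hence $W_m\le2e^{-\psi_m}$ for $m\le K$, and the first three derivatives of $\lambda$ are bounded. At $\beta_b$, up to negligible errors,
\begin{equation}
\lambda=0,\qquad\lambda'=\ell,\qquad\lambda''=-T_b^2(c_g-c_l).\label{lamb}
\end{equation}

The {\em vapour} in the volume $V$ is the following random collection. For each $m\le K$ it has an independent Poisson number of fragments, of mean $VW_m$, with independent energies drawn from $\rho_m$. Let $M$ and $U$ be its mass and energy, $f(M,U)$ their joint density, and $\EE$ the expectation. For regular $\beta$ and $|t|\le1/K$ we have $\EE e^{t(M-\EE M)}\le e^{CVt^2}$. The choice $t=\pm cR/N$ shows that
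\begin{equation}
\mathrm{Prob}(|M-\EE M|\ge R)\ \mbox{ is negligible.}\label{tail}
\end{equation}

Let $\Omega_m$ be the part of $\Omega$ in which the large fragments have total mass $m$. Here $m=0$ or $K<m\le N$. With $\psi_0=0$, put
\begin{equation}
G_m(\beta)=N\phi+(N-m)\lambda+\psi_m,\qquad H_m(\beta)=G_m'(\beta).
\end{equation}
Insert $\omega_m=e^{-m(\phi+\lambda)+\beta u}W_m\rho_m$ into (\ref{Omega}) and use (\ref{lam}). This gives, exactly and for every $\beta\in J$,
\begin{equation}
\Omega_0=e^{\beta H-G_0}f(N,E),\qquad
\Omega_m^{(1)}=e^{\beta H-G_m}\,V\,\EE[\rho_m(E-U);\,M=N-m],\label{rep}
\end{equation}
where $\Omega_m^{(1)}$ is the part of $\Omega_m$ with just one large fragment. For $\beta=\beta_b+O(N^{-1/3})$, (F1) and (\ref{lamb}) give
\begin{equation}
H_m-H_{k}=-(\ell+o(1))(m-k)+O(1).\label{Hdiff}
\end{equation}

\begin{lemma}\label{up}
For $\beta\in J$, both $\Omega_m$ and $|\partial_E\Omega_m|$ are at most $CNe^{\beta H-G_m}$. For the part with two or more large fragments, this bound holds with an additional negligible factor. If $\beta=\beta_b+O(N^{-1/3})$, all these bounds may be multiplied by $e^{-\Gamma(H-H_m)}$, where
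\[
\Gamma(t)=\min(ct^2/N,\ \Lambda N^{-1/3}|t|).
\]
Here $\Lambda$ is any fixed constant, $c$ does not depend on it, and $N$ is large.
\end{lemma}

\begin{proof}
Each convolution in (\ref{Omega}) is non-decreasing in $E$. Comparison with its Laplace transform bounds it by $\beta e^{\beta E}\prod z_{m_i}$. For $n\ge2$ its derivative is also non-decreasing, and is bounded by $\beta^2e^{\beta E}\prod z_{m_i}$. For $n=1$, (F2) bounds the derivative by $Ce^{\beta E}z_N$.

We now sum these bounds. The small fragments contribute
\[
e^{\beta PV-(N-m)(\phi+\lambda)}\,\mathrm{Prob}(M=N-m),
\]
and the probability is at most 1. For $K<m_1\le m_2$ we have $(m_1+m_2)^{2/3}-m_2^{2/3}\le\frac23m_1^{2/3}$. By (F1), therefore,
\[
\psi_{m_1}+\psi_{m_2}-\psi_{m_1+m_2}\ge\tfrac14am_1^{2/3}.
\]
Summing over $m_1+m_2=m$ gives $\sum e^{-\psi_{m_1}-\psi_{m_2}}\le\eta e^{-\psi_m}$ with $\eta$ negligible. By induction, $k$ large fragments of total mass $m$ contribute at most $V^k\eta^{k-1}e^{-m\phi-\psi_m}/k!$. As $V\le CN$, the first two claims follow.

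For the last claim apply them at $\beta+\delta$. Since $|G_m''|\le CN$, the exponent changes by at most $\delta t+CN\delta^2$, where $t=H-H_m(\beta)$. Take $\delta$ opposite in sign to $t$, with $|\delta|=\min(|t|/2CN,\,2\Lambda N^{-1/3})$.
\end{proof}

\begin{lemma}\label{low}
Let $\beta$ be regular. As $V\to\infty$, $f(M,U)$ differs by $o(1/V)$ from the Gaussian with the same mean and covariance, uniformly in $M\ge1$, $U$, $\beta$ and $N$. If $m=0$, $m=N$ or $K<m\le N-K$, then
\begin{equation}
S(H_m)\ge\beta H_m-G_m-C\ln N.\label{lower}
\end{equation}
For $m=N$ this holds for every $\beta\in J$.
\end{lemma}

\begin{proof}
The number $j$ of monomers is Poisson with mean $VW_1\ge cV$. Given $j\ge1$, their kinetic energy has a Gamma distribution of shape $3j/2$. Stirling's formula gives the uniform local limit for the monomers, with a non-degenerate covariance. The case $j=0$ contributes at most $\beta e^{-cV}$ to $f$.

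The remaining vapour is an independent compound Poisson variable. Its third moments per unit volume are bounded: the ratios $z_m(\beta\pm1/m)/z_m(\beta)$ are bounded, so $\rho_m$ has third absolute moment $O(m^3)$. It therefore obeys the central limit theorem. The monomer Gaussian is bounded and uniformly continuous on the scale $\sqrt V$, so convolution preserves the local limit.

For $m<N$ choose $V$ such that $\EE M=N-m$. By (\ref{lamp}), $H_m-PV=\EE U+\bar u_m$, where $\bar u_0=0$. Within distance 1 of the respective means we have $f\ge c/V$ and, for $m>K$, $\rho_m\ge cm^{-1/2}$. Now (\ref{rep}) gives (\ref{lower}). For $m=N$ take $V=1$, keep the term $n=1$ of (\ref{Omega}), and use (F2).
\end{proof}

\subsection{One drop in its vapour}

Define, with all quantities taken at $\beta_b$,
\begin{equation}
Q(x)=xc_lT_b^2+(1-x)\frac{\av{y^2}}{\av m},\qquad
A(x)=\frac{(1-x)v_g}{\sqrt{2\pi Q(x)}}.
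\end{equation}

\begin{lemma}\label{mix}
Let $\beta=\beta_b+O(N^{-1/3})$, and let $x=k/N$ stay in a compact subset of $(0,1)$. Suppose that $H=H_k(\beta)+O(1)$ and $|\partial_k\bar\psi_k-\lambda|\le N^{-3/5}$. Then
\begin{equation}
S(H)=\beta H-G_k+\ln\big(A(x)\sqrt N\big)+o(1).\label{mixed}
\end{equation}
At every maximising volume, $\partial_E\ln\Omega=\beta+O(N^{-1/2})$. Up to negligible probability there is exactly one large fragment, and its mass is within $R$ of $k$.
\end{lemma}

\begin{proof}
Put $d=m-k$. Then
\[
|G_k-G_m|\le N^{-3/5}|d|+CN^{-4/3}d^2+o(1).
\]
For $|d|\le k/2$ this is Taylor's formula. Otherwise it holds because the left side is $O(N^{2/3})$.

For $|d|>R$, (\ref{Hdiff}) shows that $\Gamma(H-H_m)$ exceeds this bound by $c\ln^2N$, if $\Lambda$ is chosen large enough. For $|d|\le R$ the bound is $o(1)$. Lemma \ref{up} and (\ref{rep}) now give
\begin{equation}
\Omega\,e^{G_k-\beta H}=V\,\EE\big[e^{G_k-G_{N-M}}\rho_{N-M}(E-U);\,|N-M-k|\le R\big]+\mbox{negligible},\label{main}
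\end{equation}
where the exponential inside the expectation is $1+o(1)$. The $E$-derivative of the remainder is also negligible.

Let $D=N-k-\EE M$. If $|D|>2R$, the right side of (\ref{main}) is negligible by (\ref{tail}). Otherwise $V=(1-x)Nv_g(1+o(1))$, and we use (F2). Put $Y=U-M\phi'$. Equation (\ref{lamp}) says that $\EE Y+PV=\lambda'\EE M$. On the event in (\ref{main}) it follows that
\[
E-U-\bar u_{N-M}=\lambda'D-(Y-\EE Y)+o(\sqrt N).
\]
The variable $Y$ is asymptotically Gaussian, with variance $(1-x)N\av{y^2}/\av m$. The Gaussian in (F2) has the variance $xNc_lT_b^2$ to leading order. The expectation in (\ref{main}) is therefore at most
\[
(2\pi NQ(x))^{-1/2}\big[e^{-\lambda'^2D^2/2NQ(x)}+o(1)\big].
\]
Equality holds at $D=0$, where the event has probability tending to 1. Maximising over $V$ proves (\ref{mixed}) and the statement on the fragments.

Finally, differentiate (\ref{main}) in $E$ at fixed $V$. By (F2) the result is $O(1)$, whereas (\ref{main}) itself is of order $\sqrt N$ at a maximiser. This gives the temperature.
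\end{proof}

\section{The Maxwell construction in energy}

The result of this section needs only the ordinary equivalence of ensembles, so we state it for a general fluid. Let $g(\beta,p)$, with $p=\beta P$ on the isobar, be the bulk Gibbs potential per atom divided by $T$.
\begin{itemize}
\item[(T1)] For each $(\beta,p)$ near the bulk isobar, $\ln\Omega(E,V)\le\beta E+pV-Ng(\beta,p)+o(N)$, uniformly for $E,V=O(N)$.
\item[(T2)] $S(Nh)/N$ converges uniformly on the window to $s(h)=\beta h-g(\beta,\beta P)$, where $\beta=\beta(h)$ is the bulk caloric curve. The maximising $E$ and $V$ are $O(N)$.
\item[(T3)] $g$ is continuous, and is $C^2$ on either side up to a smooth coexistence curve. The latent enthalpy and the two specific heats are positive.
\end{itemize}
Let $\varepsilon(h)$ and $v(h)$ be the bulk energy and volume per atom, given by the lever rule at coexistence. The fraction of the supplied heat that is spent on expansion is $\theta=P\,dv/dh$. Since $ds=\beta\,dh$ and $d\varepsilon=(1-\theta)\,dh$,
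\begin{equation}
\left.\frac{ds}{d\varepsilon}\right|_P=\frac{\beta}{1-\theta}.\label{slope}
\end{equation}
This slope is the $\beta_P$ of \cite{GM}. It is not the inverse temperature. Moreover $\theta$ jumps at both ends of the coexistence interval. We denote its three values at $T_b$ by $\theta_l$ in the liquid, $\theta_c=P\Delta v/\ell$ at coexistence, and $\theta_g$ in the gas.

Let $\Delta s^E_N$ be the largest vertical distance of the points $(E/N,S/N)$ of the isobar below their concave hull. This is the $\Delta s_{surf}$ of \cite{GM}.

\begin{theorem}\label{thE}
Assume (T1)--(T3). If $\theta_l<\theta_c<1$ or $\theta_c<\theta_g<1$, then
\[
\liminf_{N\to\infty}\Delta s^E_N>0 .
\]
If $\theta<1$ throughout the window, the hull and the depth $\Delta s_N^E$ converge to those of the bulk curve $s(\varepsilon)$.

Under (F1)--(F3), the model (\ref{Omega}) satisfies (T1)--(T3) and $0=\theta_l<\theta_c<1$.
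\end{theorem}

\begin{proof}
Let $H/N\to h$ along the isobar, and let $(\varepsilon,v)$ be a limit point of $(E/N,V/N)$. By (T1) and (T2),
\[
s(h)\le\beta\varepsilon+pv-g(\beta,p),
\]
with equality at $\beta=\beta(h)$, $p=\beta(h)P$. In a pure phase, differentiation at this minimum gives $(\varepsilon,v)=\nabla g$.

At coexistence we differentiate along the coexistence curve. This shows that $(\varepsilon-\varepsilon_l,v-v_l)$ is normal to the curve, where $\varepsilon_l,v_l$ refer to the saturated liquid. So is the jump $(\Delta\varepsilon,\Delta v)$ of $\nabla g$. The two vectors are therefore parallel, and $\varepsilon+Pv=h$ gives the lever rule. Thus the points of the isobar converge uniformly to $(\varepsilon(h),s(h))$.

Under either inequality, the slope (\ref{slope}) jumps {\em upwards} at one end of the coexistence interval. That corner lies a fixed distance below the chord through two nearby points of the bulk curve, one on each side. This persists for large $N$. If $\theta<1$ everywhere, the bulk curve is the graph of a Lipschitz function, and uniform convergence carries over to the hull.

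In the model, $g=\phi+\lambda_\infty$. Here $\lambda_\infty\le0$ solves $\sum_{m\ge1}e^{\lambda_\infty m-\psi_m}=p$ when $p\le\sum_me^{-\psi_m}$, and $\lambda_\infty=0$ otherwise. By (F1) the series and its derivatives converge uniformly for $\lambda_\infty\le0$. This gives the smoothness in (T3). The specific heats are positive by (F1) and the kinetic energy of the vapour, and $\ell>0$ by (F3).

The root of the truncated equation (\ref{lam}) satisfies $\lambda\ge\lambda_\infty$. Also $\psi_m\ge-C$, so $G_m\ge Ng-C$. The first bound of Lemma \ref{up}, which holds at any pressure, gives (T1).

For the matching lower bound use (\ref{lower}), with $m=N$ for $\beta>\beta_b$, with $m=0$ for $\beta<\beta_b$, and with $m\sim xN$ at $\beta_b$. Since $S$ is monotone and $s$ is continuous, the convergence is uniform. This is (T2).

Finally, the liquid has no free volume, so $\theta_l=0$. By (F3), $\theta_c=T_b/(\av y+T_b)$ lies in $(0,1)$.
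\end{proof}

Adding further solutions of the pressure condition can only raise the hull, so the lower bound does not depend on our choice of the stable ones.

Theorem \ref{thE} shows that the intruder in energy is extensive. If the area in (\ref{GMest}) is of order $N^{2/3}$, the estimate of $\sigma$ diverges as $N^{1/3}$. If the dimers of the vapour are counted in the area, the area is itself extensive, and (\ref{GMest}) compares two bulk quantities.

To see the size of the effect, take an incompressible liquid with constant $c_l$ and a monatomic ideal vapour. Then $\theta_l=0$, $\theta_c=T_b/\ell$ and $\theta_g=2/5$. Put $\chi(t)=t-1-\ln t$, and let $1<\nu<5/3$. A line of slope $\nu/T_b$ that touches the liquid branch passes $c_l\chi(\nu)$ above the liquid corner. One that touches the gas branch passes $\frac52\chi(3\nu/5)$ above the gas corner. The two lines coincide when
\begin{equation}
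c_l\chi(\nu)=1-(\nu-1)(\ell/T_b-1)+\tfrac52\chi(3\nu/5).
\end{equation}
For sodium take $\ell/T_b=9.27$ from \cite{GM} and $c_l=3.5$. Substitution gives $\nu\approx1.137$. In a window containing both points of contact, the construction in energy thus tends to
\[
T_{tr}\approx0.88\,T_b,\qquad \Delta s^E\approx0.16 .
\]
The leading surface term derived below is only about $0.08$ at $N=3000$, with the bulk value $\sigma/T=7.41$ used in \cite{GM}.

The data of \cite{GM} point the same way. Between $N=200$ and $3000$, a law $N^{-1/3}$ requires $\Delta s_{surf}$ to fall by a factor $2.5$. It goes from $0.55$ to $0.45$ for sodium, from $0.65$ to $0.38$ for potassium, and from $0.75$ to $0.77$ for iron.

\section{The Maxwell construction in enthalpy}

The bulk entropy is concave in $h$, with slope $\beta$. An intruder in $S(H)$ is therefore a finite-size effect. We assume (F1)--(F3) from now on. Unless another temperature is indicated, $\sigma$ means $\sigma(T_b)$.

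\subsection{The caloric curve}

\begin{theorem}\label{thK}
Put $x=(h_g-h)/\ell$. Uniformly for $x$ in compact subsets of $(0,1)$, the micro-canonical temperature on the isobar is
\begin{equation}
T(h)=T_b\left[1-\frac{2\sigma}{3\ell\,(xN)^{1/3}}\right]+O(N^{-1/2}).\label{kelvin}
\end{equation}
Up to negligible probability, exactly one fragment has more than $\ln^2N$ atoms, and its mass is $xN+O(N^{2/3})$.
\end{theorem}

\begin{proof}
Take $\beta=\beta_b+2a(\beta_b)/(3\ell(xN)^{1/3})$. Then $H_m=Nh_g-m\ell+O(N^{2/3})$, and $H_m$ changes with $m$ in steps of $O(1)$. So some $k=xN+O(N^{2/3})$ has $H_k=Nh+O(1)$. Both $\lambda(\beta)$ and $\partial_k\bar\psi_k$ equal $\frac23a(\beta_b)(xN)^{-1/3}+O(N^{-2/3})$. Lemma \ref{mix} applies.
\end{proof}

The caloric curve therefore bends back across the coexistence interval. Measured over any step $\delta h$ with $N^{-1/6}\ll\delta h\ll1$, the specific heat is $-(1+o(1))\,9\ell^2x^{4/3}N^{1/3}/(2\sigma T_b)$.

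\subsection{The three transition parameters}

Let $\hat S$ be the concave hull of $S$ on the window. Let $(H_-,H_+)$ be the component of $\{S<\hat S\}$ that contains $N(h_l+h_g)/2$; the proof below shows that it exists. We define $\beta_{tr}=1/T_{tr}$ as the slope of $\hat S$ there, and
\[
q_{lat}=(H_+-H_-)/N,\qquad N\Delta s_{surf}=\max_{[H_-,H_+]}(\hat S-S).
\]
By (\ref{lamb}), the equation $N\lambda(\beta)=\psi_N(\beta)$ has a unique root $\beta_N$ at distance $O(N^{-1/3})$ from $\beta_b$, and
\begin{equation}
\beta_N=\beta_b+\frac{a(\beta_b)}{\ell N^{1/3}}+O(N^{-2/3}).\label{betaN}
\end{equation}
We need three constants, all evaluated at $\beta_b$:
\begin{gather}
A_l=\frac{3v_g}{e\,aT_b\sqrt{2\pi c_l}},\qquad
A_g=\frac{\av m}{2\pi\sqrt{\av{m^2}\av{y^2}-\av{my}^2}},\\
C_0=\tau\ln\tfrac8{27}+\tfrac{19}{27}\kappa+\frac{b^2}{36a}
+\tfrac8{27}\ln A_l+\tfrac{19}{27}\ln A_g-\ln A(\tfrac8{27}).
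\end{gather}

\begin{theorem}\label{thH}
As $N\to\infty$,
\begin{align}
N\Delta s_{surf}&=\tfrac4{27}a(\beta_{tr})N^{2/3}+\tfrac{10}{27}b(\beta_{tr})N^{1/3}
+\left(\tfrac{19}{27}\tau-\tfrac{203}{162}\right)\ln N+C_0+o(1),\label{depth}\\
\beta_{tr}&=\beta_N+\frac{\ln(A_g/A_l)-\frac56\ln N}{N\ell}+o(1/N),\label{btr}\\
q_{lat}&=\ell-\left[\sigma-T_b\frac{d\sigma}{dT}+\frac{(c_g-c_l)T_b\sigma}{\ell}\right]N^{-1/3}
+O(N^{-1/2}\ln N).\label{qlat}
\end{align}
In particular $T_{tr}=T_b[1-\sigma/(\ell N^{1/3})]+O(N^{-2/3})$.
\end{theorem}

\begin{proof}
All functions of $\beta$ are taken at $\beta_N$. Put
\[
\Phi(H)=S(H)-\beta_NH+G_0,\qquad B(m)=G_m-G_0=\psi_m-\frac mN\psi_N .
\]
For $m=xN>K$, (F1) gives
\begin{equation}
B(m)=aN^{2/3}(x^{2/3}-x)+bN^{1/3}(x^{1/3}-x)+\tau[(1-x)\ln N+\ln x]+\kappa(1-x)+o(1).\label{B}
\end{equation}

{\em Step 1: only two peaks survive.} The first term of (\ref{B}) is at least $\frac13am^{2/3}(1-x)$. The next three are together $O(m^{1/3}(1-x))$. Hence $B(m)\ge cK^{2/3}$ for $K<m<N-N^{2/5}$. For $0\le M\le N^{2/5}$, expansion gives $B(N-M)=tM+o(1)$, with $t=a/(3N^{1/3})$. Lemma \ref{up} and (\ref{rep}) yield
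\begin{equation}
\Omega\,e^{G_0-\beta_NH}=f(N,E)+(1+o(1))\,V\,\EE\big[e^{-tM}\rho_{N-M}(E-U);\,M\le N^{2/5}\big]
+\mbox{negligible}.\label{two}
\end{equation}
Because of the factor $e^{-\Gamma}$, the first term is negligible unless $|H-H_0|\le R$. The second is negligible unless $|H-H_N|\le R$.

{\em Step 2: the gas peak.} We have $f(N,E)\le\beta\,\mathrm{Prob}(M=N)$. By (\ref{tail}) this is negligible unless $|\EE M-N|\le R$. In that case the covariance of $(M,U)$ has the determinant
\[
(1+o(1))\,(N/\av m)^2\big(\av{m^2}\av{y^2}-\av{my}^2\big).
\]
Lemma \ref{low} gives $f(N,E)\le(1+o(1))A_g/N$. Equality holds when $(N,E)$ is the mean of $(M,U)$, and this happens at $H=H_0$.

{\em Step 3: the liquid peak.} By (F2), $\rho_{N-M}\le(1+o(1))(2\pi Nc_lT_b^2)^{-1/2}$. Also
\[
\EE e^{-tM}=\exp\Big[V\sum_{m\le K}W_m(e^{-tm}-1)\Big]=\exp[-(1+o(1))\,tV/v_g],
\]
with an error that does not depend on $V$. The maximum of $Ve^{-tV/v_g}$ is $v_g/(et)$. So the second term of (\ref{two}) is at most $(1+o(1))A_lN^{-1/6}$.

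Equality holds for $H=H_N$ and $V=v_g/t$. Indeed, then $tM\to1$ and $E-U-\bar u_{N-M}=O(N^{1/3})$ in probability.

{\em Step 4: the double tangent.} Let $L$ be the affine function with
\[
L(H_N)=\ln A_l-\tfrac16\ln N,\qquad L(H_0)=\ln A_g-\ln N .
\]
It is $O(\ln N)$ on the window and varies by $o(1)$ over a distance $R$. Steps 1--3 show that $\Phi\le L+o(1)$ everywhere, with equality at $H_N$ and $H_0$. They also show that $\Phi-L\to-\infty$, uniformly outside the $R$-neighbourhoods of these two points.

The hull of $\Phi$ is therefore $L+o(1)$ on $[H_N,H_0]$. It does not touch $\Phi$ between the two neighbourhoods, so it is linear there. This stretch has a length of order $N$. The line thus has the slope of $L$ up to $o(1/N)$, and equals $L+o(1)$ on the whole window. Its points of contact $H_-$ and $H_+$ must then lie within $R$ of $H_N$ and $H_0$.

Now $(H_0-H_N)/N=\lambda'-\psi_N'/N=\ell+O(N^{-1/3})$, which gives (\ref{btr}). Expanding the same expression with (\ref{lamb}), (\ref{betaN}) and $a'=\sigma-T\,d\sigma/dT$ gives (\ref{qlat}).

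{\em Step 5: the depth.} On $[0,1]$ the function $x^{2/3}-x$ has its only maximum, $4/27$, at $x_*=8/27$. Its second derivative there is $-9/8$. At the same point $x^{1/3}-x$ has the value $10/27$ and the slope $-1/4$. Maximising (\ref{B}) gives
\begin{equation}
\max B=\tfrac4{27}aN^{2/3}+\tfrac{10}{27}bN^{1/3}+\frac{b^2}{36a}
+\tau\left(\tfrac{19}{27}\ln N+\ln\tfrac8{27}\right)+\tfrac{19}{27}\kappa+o(1).\label{maxB}
\end{equation}
Moreover $B(m)\le\max B-cN^{1/15}$ whenever $|m-x_*N|>N^{7/10}$.

For every $H\in[H_N,H_0]$ there is an $m$ allowed in (\ref{lower}) with $H_m\le H\le H_m+CK$. Since $S$ is non-decreasing, the depth at $H$ is at most $B(m)+CK$. On any part of $[H_-,H_+]$ outside $[H_N,H_0]$, monotonicity bounds the depth by $O(R)$.

It remains to consider $H=H_k+O(1)$ with $|k-x_*N|\le2N^{7/10}$. There $\partial_k\bar\psi_k-\lambda=O(N^{-19/30})$, so Lemma \ref{mix} applies. The point $H$ divides the interval from $H_0$ to $H_N$ at the fraction $x_*+O(N^{-3/10})$. The depth at $H$ is thus
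\[
B(k)+\tfrac8{27}L(H_N)+\tfrac{19}{27}L(H_0)-\ln\big(A(x_*)\sqrt N\big)+o(1).
\]
Its maximum is $\max B+O(\ln N)$, which exceeds the bounds found for all other $H$. Insert (\ref{maxB}) and note that $\frac4{81}+\frac{19}{27}+\frac12=\frac{203}{162}$. By (\ref{btr}), replacing $\beta_N$ by $\beta_{tr}$ in $a$ and $b$ changes the result by $o(1)$. This proves (\ref{depth}).
\end{proof}

\subsection{The surface tension}

Theorem \ref{thH} replaces (\ref{GMest}) by an estimate that needs no area:
\begin{equation}
\sigma_N=\tfrac{27}4\,T_{tr}N^{1/3}\Delta s_{surf}
=\sigma(T_{tr})+\tfrac52T_{tr}\,b\,N^{-1/3}+O(N^{-2/3}\ln N).\label{est}
\end{equation}
The shift of $T_{tr}$ and the curvature term are both proportional to $N^{-1/3}$ at leading order. They cancel between two sizes:
\begin{equation}
2\sigma_{8N}-\sigma_N=\sigma(T_b)+O(N^{-2/3}\ln N).\label{rich}
\end{equation}

At the bottom of the intruder the drop has $(8/27+o(1))N$ atoms, so its area is $\frac49N^{2/3}$ in the units of (\ref{GMest}). Dividing the depth by this area gives $\sigma/3$. Thus (\ref{GMest}) needs a correction even when it is applied in enthalpy and only the drop is counted.

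\section{The relation to the capillarity picture and to other methods}

The leading term of (\ref{kelvin}) is the Kelvin law. It agrees with the thermodynamic caloric curve of Moretto et al.\ \cite{Moretto}, who also attributed the back-bending to the shrinking of the drop. Theorem \ref{thK} derives it from the micro-canonical sum, with an error bound and with a vapour that contains clusters of all sizes.

Maximising $x^{2/3}-x$ is likewise a familiar step. It gives the barrier of a finite system in the capillarity approximation, for instance in Wolynes' treatment of protein folding \cite{Wolynes}. The factor $1/3$ is Gibbs' rule for the work of forming a critical nucleus. Theorem \ref{thH} proves that this barrier is the leading Maxwell area in enthalpy, and it supplies the remaining terms. The number $-203/162$ lies outside the capillarity picture. It comes from the different fluctuation factors $N^{-1/6}$, $N^{-1}$ and $N^{1/2}$ of the liquid, the gas and the mixed state.

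The dominance of one large fragment is the single-big-jump principle for stretched-exponential weights \cite{Nagaev,AGL}. The merging estimate in Lemma \ref{up} is its usual mechanism. The additional work here is to combine it with the energy constraint and the optimisation of the volume, through to the liquid end, where $V$ is only of order $N^{1/3}$.

Binder's histogram method \cite{Binder} also divides a barrier by an area. It uses a slab with flat interfaces, for which no factor $1/3$ arises. At constant volume a droplet first appears with a mass of order $N^{3/4}$ \cite{BCK}. The associated barrier is of order $N^{1/2}$, and its logarithmic correction has been studied by fits to simulations \cite{ZSJ}. That barrier is a different quantity from (\ref{depth}).

\section{Criticism and limits of the results}\label{crit}

\begin{itemize}
\item The theorems are asymptotic, and their error constants are not evaluated. They do not reproduce the numbers in the tables of \cite{GM}, whose depths exceed the example value $0.16$. They do not exclude the multi-fragmentation reported there for $N\le3000$. They show that in the model (\ref{Omega}) it cannot persist inside the coexistence interval as $N$ grows.
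\item The weight (\ref{Omega}) omits the net charge, the conservation of momentum and angular momentum, and the reduction of the accessible volume near a wall. Theorem \ref{thE} is unaffected by any factor $e^{o(N)}$ in $\Omega$. Theorems \ref{thK} and \ref{thH} concern a container without walls. A wall would contribute at order $N^{2/3}$, and further conservation laws can change the logarithmic term.
\item The fragments do not interact beyond a constant avoided volume. This approximation is meant for low pressure. Theorems \ref{thK} and \ref{thH} make no claim near the critical point or for an atomistic Hamiltonian.
\item The cut-off $\varepsilon_{max}$ must lie above the internal energy of the boiling liquid. In \cite{GM} it is placed at the experimental boiling energy, and doubling it is reported to change little in most cases.
\end{itemize}

\section{Conclusion}

The proposal of \cite{GM} to obtain bulk transition parameters from one finite-size entropy curve can be made exact in the fragment model, after two changes.
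\begin{enumerate}
\item The abscissa must be the enthalpy. In energy, the isobar has a convex intruder already in the bulk, and its depth does not measure a surface.
\item The surface entropy must be normalised by $\frac4{27}N^{2/3}$, and not by the area of the fragments. Equations (\ref{est}) and (\ref{rich}) then converge to the surface tension.
\end{enumerate}
With these changes, (\ref{depth})--(\ref{qlat}) give the finite-size scaling of all three parameters. The surface tension recovered is the one contained in the free energy of a single large fragment. For the MMMC input this is $a_s$ at every temperature. The sum over partitions adds no entropic part to it, so such a part has to be built into the density of states of the fragments.

\begin{thebibliography}{99}
\bibitem{GM} D.H.E. Gross and M.E. Madjet. Fragmentation phase transition in atomic clusters IV. arXiv:cond-mat/9707100, 1997.
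\bibitem{Gross97} D.H.E. Gross. {\em Phys. Rep.} 279:119, 1997.
\bibitem{Gross02} D.H.E. Gross. On the microscopic foundation of thermo-statistics, arXiv:cond-mat/0209482; A new thermodynamics, from nuclei to stars, arXiv:cond-mat/0302267.
\bibitem{Moretto} L.G. Moretto, J.B. Elliott, L. Phair and G.J. Wozniak. Negative heat capacities and first order phase transitions in nuclei and other mesoscopic systems. arXiv:nucl-th/0012037.
\bibitem{Gulminelli} F. Gulminelli, J.M. Carmona, Ph. Chomaz, J. Richert, S. Jim\'enez and V. Regnard. Transient backbending behavior in the Ising model with fixed magnetization. arXiv:cond-mat/0302177.
\bibitem{Chomaz} Ph. Chomaz, V. Duflot and F. Gulminelli. {\em Phys. Rev. Lett.} 85:3587, 2000.
\bibitem{Fisher} M.E. Fisher. The theory of condensation and the critical point. {\em Physics} 3:255, 1967.
\bibitem{Bugaev} K.A. Bugaev et al. Statistical multifragmentation in thermodynamical limit, arXiv:nucl-th/0103075; K.A. Bugaev, arXiv:nucl-th/0507028.
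\bibitem{Das} C.B. Das, S. Das Gupta and A.Z. Mekjian. Negative specific heat in a thermodynamic model of multifragmentation. arXiv:nucl-th/0305006.
\bibitem{Wolynes} P.G. Wolynes. Folding funnels and energy landscapes of larger proteins within the capillarity approximation. {\em Proc. Natl. Acad. Sci. USA} 94:6170, 1997.
\bibitem{Nagaev} A.V. Nagaev. {\em Theory Probab. Appl.} 14:51, 1969.
\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky and M. Loulakis. Zero range condensation at criticality. arXiv:0912.1793.
\bibitem{Binder} K. Binder. {\em Phys. Rev. A} 25:1699, 1982.
\bibitem{BCK} M. Biskup, L. Chayes and R. Koteck\'y. On the formation/dissolution of equilibrium droplets. {\em Europhys. Lett.} 60:21, 2002.
\bibitem{ZSJ} J. Zierenberg, P. Schierz and W. Janke. Canonical free-energy barrier of particle and polymer cluster formation. {\em Nat. Commun.} 8:14546, 2017.
\end{thebibliography}
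\end{document}
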